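\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage[centertags]{amsmath}
\usepackage{amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\sgn{\operatorname{sgn}}

\title{On the twist condition and periodic orbits of the Vanhaecke system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\maketitle

\begin{abstract}
The Vanhaecke system describes the plane motion of a particle in the potential $(q_1^2+q_2^2)^2+aq_1^2+bq_2^2$, $a\ne b$. Its orbits on a regular integral surface are known to be closed exactly when the ratio $\tau$ of two periods of an Abelian integral is rational. In this paper, we study how $\tau$ changes along an energy level. We prove that the twist condition holds on all regular integral surfaces if and only if $a+b\ge0$. In this case Kolmogorov's condition also holds on all of them, and for each energy we obtain the complete list of regular surfaces that carry periodic orbits. For arbitrary $a\ne b$ we prove that on every energy level such surfaces form a countable dense set.
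\end{abstract}

\section{Introduction}

The bounded regular motions of a completely integrable Hamiltonian system with two degrees of freedom take place on tori \cite{Arnold}. In action-angle variables they are described by the equations
\[
\frac{dI_i}{dt}=0,\qquad \frac{d\varphi_i}{dt}=\nu_i=\frac{\partial H}{\partial I_i},\qquad i=1,2 .
\]
An orbit is closed if the rotation number $\tau=\nu_1/\nu_2$ is rational, and is dense in its torus otherwise. Therefore, the description of the orbits requires two steps: 1) expressing $\tau$ through the constants of motion; 2) finding which values this function takes, and how many times.

The second step is governed by two classical conditions \cite[Appendix 8]{Arnold}. The \emph{twist condition}, or isoenergetic non-degeneracy, requires that the derivative of $\tau$ along the energy level be nonzero. \emph{Kolmogorov's condition} requires that the Hessian of $H(I_1,I_2)$ be non-degenerate. They are also the standard hypotheses of KAM theory. A torus on which the first condition fails is called twistless. Perturbations of such tori produce phenomena that twist systems do not have \cite{DMS,KKP}.

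It is much easier to check these conditions on almost all tori than on all of them. Kn\"orrer \cite{Knorrer} derived Kolmogorov's condition on a dense set of tori from the behavior of a system near its singular fibers. The classical example of a global study is due to Horozov \cite{Horozov-1990,Horozov-1993}. He showed that the spherical pendulum satisfies Kolmogorov's condition everywhere but has twistless tori. Such tori were later shown to be typical near focus-focus points \cite{DV,DI}. The periods of the pendulum are elliptic integrals. For systems integrable in Abelian functions of two variables, one has to compare periods on a curve of genus 2.

In this paper, we consider the system with Hamiltonian
\begin{equation}\label{eq:H}
H=\frac{p_1^2+p_2^2}{2}+(q_1^2+q_2^2)^2+aq_1^2+bq_2^2,\qquad a<b .
\end{equation}
It is a special case of the Garnier system \cite{Garnier}, whose algebraic geometry was described by Vanhaecke \cite{Vanhaecke-1994,Vanhaecke-2001}. The work closest to ours is that of Wang, Malykh, Sevastianov and Zorin \cite{WMSZ}, who carried out the first step. They expressed $\tau$ as a ratio of two periods and showed that its rationality is the criterion for the orbits to close. That $\tau$ actually varies is supported in \cite{WMSZ} by a graph computed for $a=1$, $b=2$. We have not found a global study of this function in the literature.

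Here we turn to the second step. The main result (Section \ref{n:twist}) is that \emph{the system \eqref{eq:H} has no regular twistless torus if and only if $a+b\ge0$}. For these parameters, which include those of \cite{WMSZ}, we list the periodic tori of every energy level (Section \ref{n:periodic}) and prove Kolmogorov's condition on all regular tori (Section \ref{n:hessian}). For the remaining parameters we show that $\tau$ is still non-constant on every energy level, but is no longer monotone on some of them. No numerical computation is used.

\section{Vanhaecke system and the four types of its integral surfaces}
\label{n:types}

This Section recalls the known separation of variables \cite{Vanhaecke-1994,WMSZ} and adds the information on real surfaces that we need. Put $r=q_1^2+q_2^2$. The system has the integrals
\[
\begin{aligned}
F&=(q_1p_2-q_2p_1)^2+(b-a)\bigl(p_1^2+2q_1^2(r+a)\bigr),\\
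G&=(q_1p_2-q_2p_1)^2-(b-a)\bigl(p_2^2+2q_2^2(r+b)\bigr).
\end{aligned}
\]
Let $S$ be the integral surface $F=f$, $G=g$. Instead of $f,g$ it is convenient to use
\[
h=\frac{f-g}{2(b-a)},\qquad k=\frac{bf-ag}{2(b-a)} .
\]
Here $h$ is the energy, and $k$ labels the surfaces within an energy level. We introduce the polynomials
\[
A=(\lambda-a)(\lambda-b),\qquad B=\lambda A-h\lambda+k,\qquad R=-8AB,
\]
so that $2B(a)=f$ and $2B(b)=g$. The variable $x$ of \cite{WMSZ} is $-\lambda$. We call $S$ \emph{regular} if it is not empty and $R$ has no multiple roots. In particular, $fg\ne0$ on a regular surface.

Following the method of Jacobi and Mumford \cite{Mumford}, we set
\[
U=1+\frac{q_1^2}{a-\lambda}+\frac{q_2^2}{b-\lambda},\qquad
V=\frac{q_1p_1}{a-\lambda}+\frac{q_2p_2}{b-\lambda},
\]
\[
W=2\lambda+2r+\frac{p_1^2}{a-\lambda}+\frac{p_2^2}{b-\lambda}.
\]
Then
\begin{equation}\label{eq:UVW}
\dot U=2V,\qquad \dot V=W-(4r+2\lambda)U,\qquad UW-V^2=\frac{2B}{A}.
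\end{equation}
The first two equalities follow from the equations of motion. The third is checked by comparing the principal parts at $a$, $b$ and $\infty$.

Write $u=AU=(\lambda-\mu_1)(\lambda-\mu_2)$. Since $u(a)=(b-a)q_1^2$ and $u(b)=(a-b)q_2^2$, we have $a\le\mu_1\le b\le\mu_2$. Let $y_i$ be the value of the polynomial $2AV$ at $\mu_i$. By \eqref{eq:UVW}, $y_i^2=R(\mu_i)$. On a regular surface $\mu_1\ne\mu_2$, since otherwise $b$ would be a multiple root of $R$.

Because $fg\ne0$, neither pair $(q_i,p_i)$ vanishes on $S$, and so the points with $q_1q_2\ne0$ are dense in $S$. At these points $B(\mu_1)\ge0\ge B(\mu_2)$. Hence $B$ has three real roots $e_1<e_2<e_3$, with $e_1\le\mu_1\le e_2\le\mu_2\le e_3$. They satisfy
\begin{equation}\label{eq:roots}
e_1+e_2+e_3=a+b,\qquad a<e_2,\qquad e_1<b<e_3 .
\end{equation}
Thus $R$ is positive inside the three disjoint intervals
\[
J_0=(-\infty,\min(a,e_1)],\quad J_1=[\max(a,e_1),\min(b,e_2)],\quad J_2=[\max(b,e_2),e_3],
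\]
and $\mu_i\in J_i$.

Conversely, every triple $e_1<e_2<e_3$ satisfying \eqref{eq:roots}, with $e_1\ne a$ and $e_2\ne b$, comes from a regular surface. Indeed, choose $\mu_i$ inside $J_i$, find $q$ from $u(a)$ and $u(b)$, and find $p$ from the linear equations $y_i=\sqrt{R(\mu_i)}$. The cubic $B$ of this point differs from the prescribed one by a linear polynomial that vanishes at $\mu_1$ and $\mu_2$.

We call the pair $(\sgn f,\sgn g)$ the \emph{type} of the surface:
\[
\begin{array}{llll}
(+,-):& e_1<a<e_2<b<e_3, &\quad (+,+):& e_1<a<b<e_2<e_3,\\
(-,-):& a<e_1<e_2<b<e_3, &\quad (-,+):& a<e_1<b<e_2<e_3 .
\end{array}
\]
The surfaces of one type form a convex, possibly empty, open region of the plane $e_1+e_2+e_3=a+b$, and $h,k$ are coordinates in this region. Throughout, $\partial_k$ denotes the derivative at fixed $h$. Since $\partial_ke_j=-1/B'(e_j)$, the roots $e_1,e_3$ decrease with $k$ and $e_2$ increases. Therefore, the surfaces of a given type and energy correspond to an interval of values of $k$. We call this interval a \emph{slice}.

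Let $\Gamma_i$ be the oval of the curve $y^2=R(\lambda)$ lying over $J_i$, $i=1,2$. We parametrize and orient the ovals by $d\theta_1=d\mu_1/y_1$ and $d\theta_2=-d\mu_2/y_2$. From $\dot u=2AV$ and the expressions for $q_i^2$ we get
\begin{equation}\label{eq:flow}
\dot\theta_1=\dot\theta_2=\frac1{\mu_2-\mu_1},\qquad
p_1dq_1+p_2dq_2=\sum_{i=1}^2\frac{2B(\mu_i)}{y_i}\,d\mu_i .
\end{equation}
By the second formula, the Liouville volume form equals
\[
\pm(\mu_2-\mu_1)\,dh\wedge dk\wedge d\theta_1\wedge d\theta_2 .
\]
This holds where $y_1y_2\neq0$, and by continuity everywhere near $S$. Hence $h,k,\theta_1,\theta_2$ are local coordinates. The compact surface $S$ is thus a finite covering of $\Gamma_1\times\Gamma_2$, that is, a finite union of Liouville tori.

Put
\[
\omega_i=2\int\limits_{J_i}\frac{d\lambda}{\sqrt{R(\lambda)}},\qquad i=0,1,2 .
\]
For $i=1,2$ this is the period of $\theta_i$. Cauchy's theorem in the upper half-plane gives $\omega_1=\omega_0+\omega_2$. By \eqref{eq:flow}, the orbits are straight lines in the variables $\theta_1,\theta_2$, with rotation number
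\begin{equation}\label{eq:tau}
\tau=\frac{\omega_2}{\omega_1}=\frac{\omega_2}{\omega_0+\omega_2}\in(0,1).
\end{equation}
This is the quantity $\tau$ of \cite{WMSZ}, and we recover the criterion given there.

\begin{theorem}[\cite{WMSZ}]\label{th:old}
If $\tau$ is rational, then all orbits on the regular surface $S$ are closed. If $\tau$ is irrational, then each orbit is dense in a connected component of $S$.
\end{theorem}

The twist condition now reads $\partial_k\tau\ne0$.

\section{A note on the derivatives of the periods}
\label{n:derivatives}

Let $M_i[\phi]$ denote the mean value of a function $\phi$ over $J_i$ with weight $1/\sqrt R$. We will use Jensen's inequality and Chebyshev's inequality. The latter says that for two functions monotone in the same sense, the mean of the product is not less than the product of the means. Put
\[
C(\lambda)=(\lambda-e_1)(\lambda-e_2),\qquad m=\frac{e_2+e_3}2,\qquad \rho=\frac{e_3-e_2}2 .
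\]

\begin{lemma}\label{lem:L}
We have $2\partial_k\log\omega_0=-L_0\sgn f$ and $2\partial_k\log\omega_2=-L_2\sgn g$, where $L_0,L_2$ are the following positive numbers. For $f<0$,
\begin{equation}\label{eq:L0-}
L_0=M_0\left[\frac1{|B|}\right].
\end{equation}
For $f>0$,
\begin{equation}\label{eq:L0+}
L_0=\frac1{B'(e_1)}M_0\left[\frac1{a-\lambda}+\frac1{b-\lambda}+\frac{3(e_1-\lambda)+4(m-e_1)}{(e_2-\lambda)(e_3-\lambda)}\right].
\end{equation}
For $g<0$, with $\lambda=b+s(e_3-b)$,
\begin{equation}\label{eq:L2-}
L_2=\frac1{C(e_3)}M_2\left[\frac{\lambda+e_3-e_1-e_2}{C(\lambda)}+s\left(\frac1{\lambda-a}+\frac{C'(\lambda)}{C(\lambda)}\right)\right].
\end{equation}
For $g>0$, with $\lambda=m-\rho x$ and $z$ running over $a,b,e_1$,
\begin{equation}\label{eq:L2+}
L_2=\frac1{B'(e_1)}M_2\left[\frac1{\lambda-e_1}+\frac12\left(1+\frac{m-e_1}{\rho}\,x\right)\sum_z\frac1{\lambda-z}\right].
\end{equation}
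In the last case, moreover,
\begin{equation}\label{eq:means}
M_2\left[\frac1{\lambda-z}\right]\ge\frac1{m-z},\qquad
M_2\left[\frac x{\lambda-z}\right]\ge\frac{\rho}{2(m-z)^2}.
\end{equation}
\end{lemma}

\begin{proof}
In each case we fix the limits of integration by a substitution and differentiate under the integral sign. For $f<0$ the interval $J_0=(-\infty,a]$ is already fixed, and \eqref{eq:L0-} is immediate.

Put $\kappa=1/B'(e_1)>0$. The sums $\sum e_j$ and $\sum e_j^2$ do not depend on $k$, whence
\[
\partial_ke_1=-\kappa,\qquad \partial_km=\frac\kappa2,\qquad \partial_k\rho=-\frac{\kappa(m-e_1)}{2\rho}.
\]
For $f>0$ we keep $e_1-\lambda$ fixed. Then $a-\lambda$ and $b-\lambda$ have derivative $\kappa$. The product $(e_2-\lambda)(e_3-\lambda)=(m-\lambda)^2-\rho^2$ has derivative $\kappa(3(e_1-\lambda)+4(m-e_1))$. This gives \eqref{eq:L0+}.

For $g<0$ the period $\omega_2$ is a constant multiple of
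\[
\int_0^1\frac{ds}{\sqrt{s(1-s)}\,\sqrt{(\lambda-a)C(\lambda)}} .
\]
At fixed $s$ we have $\partial_k\lambda=-s/C(e_3)$. Differentiating $B=(\lambda-e_3)C$ at fixed $\lambda$, we find $\partial_kC=-(\lambda+e_3-e_1-e_2)/C(e_3)$. This gives \eqref{eq:L2-}.

For $g>0$ the period $\omega_2$ is a constant multiple of
\[
\int_{-1}^1\frac{w(x)\,dx}{\sqrt{1-x^2}},\qquad w(x)=\prod_z(m-z-\rho x)^{-1/2}.
\]
At fixed $x$ we have $\partial_k\lambda=\frac\kappa2(1+(m-e_1)x/\rho)$, which gives \eqref{eq:L2+}.

The function $w$ is increasing. Hence an odd function of $x$ that is nonnegative for $x>0$ has nonnegative mean. In particular, $M_2[\lambda]\le m$, and the first inequality in \eqref{eq:means} follows from Jensen's inequality. The function $w$ is also convex, so $w(x)+w(-x)$ increases with $|x|$, and $M_2[x^2]\ge1/2$ by Chebyshev's inequality. In the identity
\[
\frac x{\lambda-z}=\frac{(m-z)x+\rho x^2}{(m-z)^2-\rho^2x^2}
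\]
the odd part has nonnegative mean, and the even part is at least $\rho x^2/(m-z)^2$. This proves the second inequality. Now \eqref{eq:L2+} is positive by \eqref{eq:means}, and the other three expressions are positive term by term.
\end{proof}

From \eqref{eq:tau} we obtain
\begin{equation}\label{eq:twist}
\frac{2\,\partial_k\tau}{\tau(1-\tau)}=L_0\sgn f-L_2\sgn g .
\end{equation}
It remains to compare $L_0$ with $L_2$. Let us first do this in two limiting situations.

\medskip
\emph{Near a separatrix.} Let $e_1\to a$, while the other three roots of $R$ tend to limits different from $a$ and from each other. Then $L_2$ stays bounded. On the other hand, \eqref{eq:L0-} and \eqref{eq:L0+} contain the mean of the reciprocal distance to a root lying outside $J_0$ at the distance $\delta=|e_1-a|$. The numerator of this mean is of order $1/\delta$, and its denominator is of order $\log(1/\delta)$. Formulas \eqref{eq:L2-} and \eqref{eq:L2+} behave in the same way as $e_2\to b$. Thus
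\begin{equation}\label{eq:blowup}
L_0-L_2\to+\infty\ \text{ as } e_1\to a,\qquad L_0-L_2\to-\infty\ \text{ as } e_2\to b .
\end{equation}

\emph{Near a stable equilibrium.} For type $(-,-)$, let $e_1,e_2\to c\in(a,b)$ and $e_3\to b$. Put $P=\sqrt{c-a}$, $Q=\sqrt{b-a}$ and $D=Q^2-P^2$. After the substitution $\lambda=a-v^2$, the limit of \eqref{eq:L0-} is
\[
\int_0^\infty\frac{dv}{(v^2+P^2)^3(v^2+Q^2)^2}\Bigg/\int_0^\infty\frac{dv}{(v^2+P^2)(v^2+Q^2)} .
\]
We expand both integrands in partial fractions. In \eqref{eq:L2-} we note that $M_2[s]\to1/2$. The limiting values are
\[
L_0=\frac3{D^3}+\frac{PQ}{D^2(Q-P)}\left(\frac{3D}{8P^5}-\frac1{P^3}-\frac1{2Q^3}\right),\qquad
L_2=\frac3{D^3}+\frac1{2D^2Q^2},
\]
and therefore
\begin{equation}\label{eq:corner}
L_0-L_2=\frac{(Q^2-4P^2)(3Q^2+P^2)}{8P^4Q\,D^2(Q-P)} .
\end{equation}
In particular, $L_0=L_2=1/8$ for $P=1$, $Q=2$.

\section{When does the twist vanish?}
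\label{n:twist}

\begin{theorem}\label{th:main}
The Vanhaecke system satisfies the twist condition on all regular integral surfaces if and only if $a+b\ge0$. More precisely:
\begin{enumerate}
\item[(i)] for any $a<b$, we have $\partial_k\tau>0$ on all surfaces of type $(+,-)$ and $\partial_k\tau<0$ on all surfaces of type $(-,+)$;
\item[(ii)] on the surfaces of type $(+,+)$, the derivative $\partial_k\tau$ is everywhere negative if $b\ge0$, and takes both signs if $b<0$;
\item[(iii)] on the surfaces of type $(-,-)$, the derivative $\partial_k\tau$ is everywhere negative if $a+b\ge0$, and takes both signs if $a+b<0$.
\end{enumerate}
\end{theorem}

\begin{proof}
The surfaces of one type form a connected set, so a derivative that takes both signs on it vanishes somewhere. Also, $a+b\ge0$ implies $b>0$. Hence the first assertion follows from (i)--(iii). Assertion (i) is a direct consequence of \eqref{eq:twist}.

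Let us regard the right-hand sides of \eqref{eq:L0-}--\eqref{eq:L2+} as functions of the five points $a,b,e_1,e_2,e_3$. An increasing affine transformation of these points multiplies $L_0$ and $L_2$ by the same positive number. It does not preserve the equality in \eqref{eq:roots}. We will therefore first replace this equality by an affine invariant inequality, and then normalize the points.

\medskip
(ii) Let $b\ge0$. We must prove that $L_2>L_0$. By \eqref{eq:roots},
\[
a-e_1=2(m-b)+b\ge2(m-b).
\]
We normalize the points so that $b=0$ and $m=1$, and put $v=-e_1-1$. Then
\[
\rho<1,\qquad a-e_1\ge2,\qquad 1<m-a\le v,\qquad m-e_1=v+2 .
\]
On $J_0$ the last fraction in \eqref{eq:L0+} does not exceed
\[
\frac{4(m-\lambda)}{(e_2-\lambda)(e_3-\lambda)}=\frac2{e_2-\lambda}+\frac2{e_3-\lambda}
\le\frac2{v+2-\rho}+\frac2{v+2+\rho}\le\frac2{v+1}+\frac2{v+3}.
\]
Using $4/(v+1)\le1+1/v$ and $v>1$, we get
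\[
B'(e_1)L_0\le\frac12+\frac3{v+1}+\frac2{v+3}\le\frac74+\frac3{4v}.
\]
On the other hand, \eqref{eq:L2+} and \eqref{eq:means} give
\[
\begin{aligned}
B'(e_1)L_2&\ge\frac1{v+2}+\frac12\left(1+\frac1v+\frac1{v+2}\right)+\frac{v+2}4\left(1+\frac1{v^2}+\frac1{(v+2)^2}\right)\\
&=\frac12+\frac3{4v}+\frac1{2v^2}+\frac{v+2}4+\frac7{4(v+2)}
>\frac{1+\sqrt7}2+\frac3{4v}.
\end{aligned}
\]
Since $\sqrt7>5/2$, we have $L_2>L_0$.

Now let $b<0$. The boundary of the region of type $(+,+)$ contains the points
\[
e_1=a,\quad b<e_2<b/2,\quad e_3=b-e_2,
\]
and also the points $e_2=b$, $e_3=a-e_1$ with $e_1<a$. By \eqref{eq:blowup}, the difference $L_0-L_2$ is positive near the former and negative near the latter.

\medskip
(iii) Let $a+b\ge0$. We must prove that $L_0>L_2$. By \eqref{eq:roots},
\[
\frac{e_1+e_2+e_3}3\le\frac{a+b}2 .
\]
We normalize the points so that $a=-2$ and $b=2$, and write
\[
e_1=-1-\eta-\epsilon,\qquad e_2=-1-\eta+\epsilon,\qquad e_3=2+\zeta .
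\]
Then $0<\zeta\le2\eta$, $\epsilon>0$ and $\eta+\epsilon<1$.

First we estimate $L_2$ from above. On $J_2$ both $X=\lambda+1+\eta$ and $Y=e_3+1+\eta$ are at least 3, and \eqref{eq:L2-} takes the form
\[
L_2=M_2\left[\frac{X+Y}{(X^2-\epsilon^2)(Y^2-\epsilon^2)}+\frac s{Y^2-\epsilon^2}\left(\frac1{\lambda+2}+\frac{2X}{X^2-\epsilon^2}\right)\right].
\]
The fractions here decrease in $X$, $Y$ and $\lambda$. We also have $M_2[s]\le1/2$, because $(\lambda-a)C(\lambda)$ increases on $J_2$. Hence
\begin{equation}\label{eq:upper}
L_2\le\frac9{(9-\epsilon^2)^2}+\frac1{8(9-\epsilon^2)}\le\frac18+\frac{\epsilon^2}{32}.
\end{equation}
The last inequality holds because the middle expression is convex in $\epsilon^2$ and there is equality at $\epsilon^2=0$ and $\epsilon^2=1$.

Now we estimate $L_0$ from below. On $J_0$ we use the variable $\xi=-1-\lambda\ge1$, in which
\[
|B|=\bigl((\xi-\eta)^2-\epsilon^2\bigr)(\xi+3+\zeta).
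\]
We compare this with the polynomial $B_*=\xi^2(\xi+3)$, which corresponds to $\eta=\epsilon=\zeta=0$. Let $M_*$ be the mean over $J_0$ with weight $(AB_*)^{-1/2}$. The computation preceding \eqref{eq:corner}, with $P=1$ and $Q=2$, gives $M_*[1/B_*]=1/8$.

The ratio $|B|/B_*$ increases with $\xi$, since its logarithmic derivative is at least
\[
\frac2{\xi-\eta}-\frac2\xi+\frac1{\xi+3+\zeta}-\frac1{\xi+3}\ge\frac{2\eta}{\xi^2}-\frac{2\eta}{(\xi+3)^2}>0 .
\]
Thus both $1/|B|$ and the ratio of weights $\sqrt{B_*/|B|}$ decrease. By Chebyshev's inequality,
\[
L_0=M_0[1/|B|]\ge M_*[1/|B|].
\]
Next, the product $((\xi-\eta)^2-\epsilon^2)(\xi+3+2\eta)$ is not less than $|B|$. Its derivative with respect to $\eta$ is $-6(\xi-\eta)(1+\eta)-2\epsilon^2<0$. Consequently, $|B|<(\xi^2-\epsilon^2)(\xi+3)$, and
\[
\frac1{|B|}>\frac1{B_*}+\frac{\epsilon^2}{\xi^4(\xi+3)}\ge\frac1{B_*}+\frac{4\epsilon^2}{B_*^2}.
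\]
Jensen's inequality gives $M_*[1/B_*^2]\ge1/64$, whence
\[
L_0>\frac18+\frac{\epsilon^2}{16}.
\]
Together with \eqref{eq:upper}, this proves that $L_0>L_2$.

Finally, let $a+b<0$, so that $a<0$. We return to the original, unnormalized points. The boundary of the region of type $(-,-)$ contains the points
\[
e_1=a,\quad a<e_2<\min(0,b),\quad e_3=b-e_2,
\]
near which $L_0>L_2$ by \eqref{eq:blowup}. If $b<0$, it also contains the points
\[
a<e_1<\min(b,a-b),\quad e_2=b,\quad e_3=a-e_1,
\]
near which $L_0<L_2$. If $b\ge0$, it contains the point $e_1=e_2=a/2$, $e_3=b$. At this point $Q^2-4P^2=a+b<0$, so $L_0<L_2$ nearby by \eqref{eq:corner}.
\end{proof}

The threshold has a mechanical meaning. For $a<0$ the potential has two wells. The squares of the frequencies of small oscillations in them are $-4a$ and $2(b-a)$. Thus $a+b=0$ is the $1:1$ resonance at the bottom of the wells. Theorem \ref{th:main} shows that this local condition decides the question for all regular tori at all energies.

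\section{How are the periodic orbits arranged on an energy level?}
\label{n:periodic}

Let first $a+b\ge0$. Then $\tau$ is strictly monotone on each slice, and its range is determined by its limits at the ends.

Suppose that at an end of a slice one of the intervals $J_1,J_2$ contracts to a point $c$, so that $AB=(\lambda-c)^2E(\lambda)$ with $E(c)>0$. The corresponding period tends to $2\pi/\sqrt{8E(c)}$. Denote the other interval by $J$. The limit $\tau_*$ of the rotation number is then given by the complete elliptic integral
\begin{equation}\label{eq:taustar}
\tau_*^{\pm1}=\frac{\sqrt{E(c)}}\pi\int\limits_J\frac{d\lambda}{|\lambda-c|\sqrt{-E(\lambda)}},
\end{equation}
where the plus sign is taken if $J_1$ contracts, and the minus sign if $J_2$ does. We write $\tau_*(k)$ to indicate the end in question.

Let $k_-<k_+$ be the two values of $k$ at which $B$ has a double root: $e_1=e_2$ at $k_-$, and $e_2=e_3$ at $k_+$. Put $h_a=a(a-b)$ and $h_b=b(b-a)$.

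\begin{theorem}\label{th:list}
Let $a+b\ge0$. The slices of the energy level $H=h$ are exactly the following.
\begin{enumerate}
\item[(i)] Type $(+,-)$ occurs for $h>0$, on the interval $ah<k<bh$. Here $\tau$ increases. Its left limit is $0$ if $h\le h_a$, and $\tau_*(ah)$ otherwise. Its right limit is $1$ if $h\ge h_b$, and $\tau_*(bh)$ otherwise.
\item[(ii)] Type $(+,+)$ occurs for $h>h_b$, on the interval $bh<k<k_+$. Here $\tau$ decreases from $1$ to $\tau_*(k_+)$.
\item[(iii)] Type $(-,-)$ occurs for $a<0$ and $-a^2/4<h<h_a$, on the interval $k_-<k<\min(ah,bh)$. Here $\tau$ decreases from $\tau_*(k_-)$ to $0$ if $h\ge0$, and to $\tau_*(bh)$ if $h<0$.
\end{enumerate}
Each rational number strictly between the two limits is the rotation number of exactly one surface of the slice. These surfaces are filled with periodic orbits, and no other regular surface contains a periodic orbit.
\end{theorem}

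\begin{proof}
Recall that $b>0$. Type $(-,+)$ does not occur, since it requires $e_1+e_2+e_3>a+2b$. We will use the equalities $B'(a)=h_a-h$, $B'(b)=h_b-h$ and the factorizations
\[
B|_{k=ah}=(\lambda-a)(\lambda^2-b\lambda-h),\qquad B|_{k=bh}=(\lambda-b)(\lambda^2-a\lambda-h).
\]
If $e_1\to a$ while $e_2$ stays away from $b$, then $\omega_0\to\infty$ and $\omega_2$ is bounded, so $\tau\to0$. If $e_2\to b$ while $e_1$ stays away from $a$, then $\omega_2\to\infty$ and $\omega_0$ is bounded, so $\tau\to1$.

(i) This type is defined by $B(a)>0>B(b)$, that is, by $ah<k<bh$. At the left end, $e_1=a$ if $h\le h_a$, and $e_1<e_2=a$ otherwise. At the right end, $e_2=b$ if $h\ge h_b$, and $e_2<e_3=b$ otherwise.

(ii) For this type $b-e_1=e_2+e_3-a>e_2-b$. Hence
\[
\frac{B'(b)}{B(b)}=\frac1{b-e_1}-\frac1{e_2-b}-\frac1{e_3-b}<0,
\]
and $h>h_b$. Conversely, if $h>h_b$, then $e_1<a<e_2=b<e_3$ at $k=bh$. As $k$ increases from this value, we have type $(+,+)$ until $e_2$ meets $e_3$.

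(iii) For this type $2a<e_1+e_2=a+b-e_3<a$, so $a<0$. Moreover, $B'(a)>0$, and $h$ exceeds the minimum $-a^2/4$ of the potential. Conversely, take such $h$ and $k=\min(ah,bh)$. If $0\le h<h_a$, then $e_1=a<e_2<b\le e_3$. If $-a^2/4<h<0$, then $a<e_1<e_2<e_3=b$. As $k$ decreases from this value, we have type $(-,-)$ until $e_1$ meets $e_2$.

The remaining assertions follow from Theorems \ref{th:old} and \ref{th:main}.
\end{proof}

For example, the first orbit studied in \cite{WMSZ} has $a=1$, $b=2$, $h=7/2$ and $k=9/2$. Its energy level consists of two slices. On the first one, $7/2<k<7$, the rotation number increases to 1. On the second one, $7<k<7/2+3\sqrt{3/2}$, it decreases from 1. Thus every rational number less than 1 and sufficiently close to 1 occurs on exactly two regular surfaces of this level.

For $a+b<0$ the uniqueness is lost. However, one more argument shows that $\tau$ cannot be constant on a slice.

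\begin{theorem}\label{th:nonconstant}
For any $a<b$, the function $\tau$ is non-constant on every slice of every energy level. Consequently, the surfaces with closed orbits form a countable dense subset of each slice. If $a+b<0$, then there is a slice of type $(-,-)$ on which infinitely many rational values of $\tau$ are taken at least twice.
\end{theorem}

\begin{proof}
By Theorem \ref{th:main}, it suffices to consider types $(+,+)$ and $(-,-)$ for $a+b<0$. Fix $h$. After shifting $\lambda$ and $k$ by constants, we have
\[
A=\lambda^2-\alpha^2,\qquad B=\lambda^3+\beta\lambda^2+\gamma\lambda+k,\qquad \beta=\frac{a+b}2\ne0 .
\]
Consider the function
\[
\Psi(\varepsilon)=\int\limits_{z(\varepsilon)}^{+\infty}\frac{dz}{\sqrt{(z^2-\alpha^2\varepsilon^2)(z^3+\beta\varepsilon z^2+\gamma\varepsilon^2z-1)}},
\]
where $z(\varepsilon)$ is the root of the cubic close to 1. It is holomorphic near $\varepsilon=0$ and real for real $\varepsilon$. The substitution $z=v-\beta\varepsilon/3$ shows that
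\[
\Psi(0)=\frac\pi3,\qquad \Psi'(0)=\frac\beta3\int_1^\infty\frac{dv}{v^2\sqrt{v^3-1}}\ne0 .
\]

For type $(+,+)$, the integrals $\omega_0$ over $(-\infty,e_1]$ and $\omega_1$ over $[-\alpha,\alpha]$ remain real-analytic for all larger $k$. The substitution $\lambda=-k^{1/3}z$ in $\omega_0$ gives
\[
\frac{\omega_0}{\omega_1}=\frac1\pi\Psi(-k^{-1/3})\bigl(1+O(k^{-1})\bigr),\qquad k\to+\infty .
\]
Since $\Psi'(0)\ne0$, this ratio is not constant.

For type $(-,-)$, the integrals $\omega_0$ over $(-\infty,-\alpha]$ and $\omega_2$ over $[\alpha,e_3]$ remain real-analytic for all smaller $k$. For large negative $k$, the cubic $B$ has one root $e$ in the upper half-plane, and $e\sim|k|^{1/3}e^{2\pi i/3}$. We cut this half-plane along the ray from $e$ in the direction $e^{2\pi i/3}$, and integrate $d\lambda/\sqrt{AB}$ over the boundary. The real axis contributes the imaginary part $\pm\sqrt2(\omega_2-\omega_0)$. On the cut we substitute $\lambda=|k|^{1/3}e^{2\pi i/3}z$. Cauchy's theorem then gives
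\[
|\omega_2-\omega_0|=\sqrt2\,|k|^{-1/2}\left|\operatorname{Im}\Psi\bigl(|k|^{-1/3}e^{-2\pi i/3}\bigr)\right|\sim\sqrt{3/2}\,|\Psi'(0)|\,|k|^{-5/6}.
\]
At the same time, $\omega_0$ is bounded below by a positive multiple of $|k|^{-1/2}$. Hence $\omega_2/\omega_0$ tends to 1 without being identically equal to 1.

Thus $\tau$ is a non-constant analytic function on each slice. The set where it is rational is therefore countable and dense.

Let $a+b<0$. The energies at which type $(-,-)$ occurs form an interval. Consider the energies whose slice contains a point with $\partial_k\tau>0$, and those whose slice contains a point with $\partial_k\tau<0$. Both sets are open, and they are non-empty by Theorem \ref{th:main}. By what has just been proved, they cover the interval, so they intersect. On the corresponding slice $\tau$ has a strict interior extremum, which gives the last assertion.
\end{proof}

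\section{The Hamiltonian in action variables}
\label{n:hessian}

The period of a closed orbit depends on the frequencies themselves, and not only on their ratio. To study it, we calculate the Hessian of $H$. It turns out to be diagonal in the roots $e_j$. The use of branch points as diagonalizing coordinates is familiar from the averaging theory of finite-gap solutions \cite{FFM}.

In view of \eqref{eq:flow}, we put
\[
I_i=\frac1{2\pi}\oint\limits_{\Gamma_i}\frac{2B\,d\lambda}{y},\qquad i=1,2 .
\]
The action variables of the tori covering $\Gamma_1\times\Gamma_2$ differ from $I_1,I_2$ by a constant invertible linear transformation. This does not affect the signature of the Hessian. Let $\langle\cdot\rangle$ denote the mean over $\Gamma_1\times\Gamma_2$ with respect to the invariant measure $(\mu_2-\mu_1)d\theta_1d\theta_2$, and let $\Omega$ be the total mass of this measure. By \eqref{eq:flow}, the frequencies are $\nu_1=2\pi\omega_2/\Omega$ and $\nu_2=2\pi\omega_1/\Omega$. Hence, for a function $\phi(\lambda)$,
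\begin{equation}\label{eq:mean}
\sum_{i=1}^2\frac{\nu_i}{2\pi}\oint\limits_{\Gamma_i}\frac{\phi\,d\lambda}y=-\left\langle\frac{\phi(\mu_2)-\phi(\mu_1)}{\mu_2-\mu_1}\right\rangle .
\end{equation}

\begin{theorem}\label{th:hessian}
On every regular surface, the second differential of $H$ with respect to the actions is
\begin{equation}\label{eq:hessian}
\sum_{i,j=1}^2\frac{\partial^2H}{\partial I_i\partial I_j}\,\delta I_i\,\delta I_j=\frac12\sum_{j=1}^3\sigma_j\,(\delta e_j)^2,\qquad \sigma_j=\langle U(e_j)\rangle ,
\end{equation}
where $\delta e_j$ are the corresponding variations of the roots, $\delta e_1+\delta e_2+\delta e_3=0$. Moreover, $\sgn\sigma_1=\sgn f$, $\sgn\sigma_2=-\sgn g$ and $\sigma_3>0$.
\end{theorem}

\begin{proof}
We deform $\Gamma_i$ on the complex curve into a contour whose projection is a small loop around $J_i$. Formula \eqref{eq:mean} remains valid if $\langle\cdot\rangle$ is understood as the integral over the product of these contours, and $\phi$ may now have poles at the points $e_j$.

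Let $(h,k)$ move along a straight line, and put $\ell=\delta B=\delta k-\lambda\,\delta h$. Then $\delta e_j=-\ell(e_j)/B'(e_j)$ and
\[
\delta I_i=\frac1{2\pi}\oint\limits_{\Gamma_i}\frac{\ell\,d\lambda}y,\qquad
\delta^2I_i=-\frac1{4\pi}\oint\limits_{\Gamma_i}\frac{\ell^2}B\,\frac{d\lambda}y .
\]
Since $\delta^2h=0$, the left-hand side of \eqref{eq:hessian} equals $-\sum\nu_i\delta^2I_i$. We expand $\ell^2/B$ in partial fractions and apply \eqref{eq:mean}. This gives
\begin{equation}\label{eq:pre}
-\sum_i\nu_i\,\delta^2I_i=\frac12\sum_j\frac{\ell(e_j)^2}{B'(e_j)}\left\langle\frac1{u(e_j)}\right\rangle .
\end{equation}

Consider the function $N=V_\lambda-VU_\lambda/U$ at $\lambda=e_j$, where the subscript denotes the derivative. At this point $V^2=UW$, and \eqref{eq:UVW} gives
\[
\dot N=\frac{(UW-V^2)_\lambda}U-2U=\frac{2B'(e_j)}{u(e_j)}-2U(e_j).
\]
The function $N$ is rational in $\mu_i,y_i$, so this identity continues to the product of the complex contours, where $N$ is regular. Since
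\[
(\mu_2-\mu_1)\dot N=\frac{\partial N}{\partial\theta_1}+\frac{\partial N}{\partial\theta_2},
\]
we have $\langle\dot N\rangle=0$. Thus $\langle1/u(e_j)\rangle=\sigma_j/B'(e_j)$, and \eqref{eq:pre} turns into \eqref{eq:hessian}.

The function $U(e_j)=u(e_j)/A(e_j)$ has no poles on the real ovals, so $\sigma_j$ can be calculated on them. There $u(e_1)\ge0$, $u(e_2)\le0$ and $u(e_3)\ge0$, and none of these vanishes identically. Finally, $\sgn A(e_1)=\sgn f$, $\sgn A(e_2)=\sgn g$ and $A(e_3)>0$.
\end{proof}

\begin{theorem}\label{th:kolmogorov}
For any $a<b$, the Hessian of $H(I_1,I_2)$ is positive definite on the surfaces of type $(+,-)$. If $a+b\ge0$, then it has signature $(1,1)$ on all other regular surfaces, so Kolmogorov's condition holds on every regular torus. In this case, along each curve in the $(h,k)$ plane on which $\tau$ has a fixed rational value, the period of the solutions strictly decreases as the energy increases.
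\end{theorem}

\begin{proof}
For type $(+,-)$ all $\sigma_j$ are positive, which proves the first assertion.

For the variation $\delta h=0$, $\delta k=1$ we have $\delta I_1=\omega_1/2\pi$ and $\delta I_2=-\omega_2/2\pi$. Since $\nu_1=\tau\nu_2$, the value of the Hessian on this variation is
\[
\delta\nu_1\delta I_1+\delta\nu_2\delta I_2=\frac{\omega_1\nu_2}{2\pi}\,\partial_k\tau .
\]
Let $a+b\ge0$. By Theorem \ref{th:main}, this value is negative for types $(+,+)$ and $(-,-)$, and type $(-,+)$ does not occur. By \eqref{eq:hessian}, the Hessian is positive on a nonzero variation with $\delta e_2=0$ for type $(+,+)$, and with $\delta e_1=0$ for type $(-,-)$. A binary quadratic form that takes both signs has signature $(1,1)$.

Let $\mathcal H$ be the Hessian matrix. Along a curve $\tau=\mathrm{const}$ we have $\delta\nu=\chi\nu$ for some number $\chi$. Hence
\[
\delta h=\chi\,\nu^T\mathcal H^{-1}\nu=\chi\,\frac{n^T\mathcal Hn}{\det\mathcal H},\qquad n=(\nu_2,-\nu_1)^T .
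\]
The vector $n$ is tangent to the energy level. We have just seen that the numerator and the denominator have the same sign for all three types. Therefore, both frequencies increase with $h$, and the period decreases.
\end{proof}

In \cite{WMSZ}, the set of all solutions with a given period is called an equiperiodic manifold. By Theorem \ref{th:kolmogorov}, the frequency map is a local diffeomorphism for $a+b\ge0$. Hence, for these parameters, the regular part of an equiperiodic manifold consists of isolated integral surfaces.

\section{Conclusion}

The regular integral surfaces of the Vanhaecke system fall into four types, according to the signs of its two integrals. For two of the types the twist never vanishes. For the other two it is everywhere nonzero exactly when $b\ge0$ and $a+b\ge0$, respectively.

For $a+b\ge0$ the system satisfies both classical non-degeneracy conditions on all regular tori, so both versions of the KAM theorem apply in a neighborhood of each of them. A regular surface with closed orbits is uniquely determined by its type, its energy and its rational rotation number. The admissible rotation numbers form explicit intervals, whose ends are $0$, $1$, or the values \eqref{eq:taustar}.

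For $a+b<0$ twistless tori always exist, and this uniqueness fails. Even so, on every energy level the orbits are dense in their tori for all but countably many regular surfaces. For these parameters we have not determined the number of twistless tori on a given level, nor the exact set on which Kolmogorov's condition holds. Formulas \eqref{eq:twist} and \eqref{eq:hessian} give a starting point for both questions.

\begin{thebibliography}{99}

\bibitem{Arnold} V.~I. Arnold. \emph{Mathematical Methods of Classical Mechanics}. 2nd ed., Springer, 1989.

\bibitem{DMS} H.~R. Dullin, J.~D. Meiss, D. Sterling. Generic twistless bifurcations. \emph{Nonlinearity} 13 (2000), 203--224.

\bibitem{KKP} V. Kaloshin, I. Koval, Y. Pan. Isoenergetic degeneracy generically creates meandering invariant tori. arXiv:2606.09696, 2026.

\bibitem{Knorrer} H. Kn\"orrer. Singular fibres of the momentum mapping for integrable Hamiltonian systems. \emph{J. Reine Angew. Math.} 355 (1985), 67--107.

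\bibitem{Horozov-1990} E. Horozov. Perturbations of the spherical pendulum and Abelian integrals. \emph{J. Reine Angew. Math.} 408 (1990), 114--135.

\bibitem{Horozov-1993} E. Horozov. On the isoenergetical non-degeneracy of the spherical pendulum. \emph{Phys. Lett. A} 173 (1993), 279--283.

\bibitem{DV} H.~R. Dullin, S. V\~u Ng\d{o}c. Vanishing twist near focus-focus points. \emph{Nonlinearity} 17 (2004), 1777--1785.

\bibitem{DI} H.~R. Dullin, A.~V. Ivanov. Vanishing twist in the Hamiltonian Hopf bifurcation. \emph{Physica D} 201 (2005), 27--44.

\bibitem{Garnier} R. Garnier. Sur une classe de syst\`emes diff\'erentiels ab\'eliens d\'eduits de la th\'eorie des \'equations lin\'eaires. \emph{Rend. Circ. Mat. Palermo} 43 (1919), 155--191.

\bibitem{Vanhaecke-1994} P. Vanhaecke. A special case of the Garnier system, $(1,4)$-polarized Abelian surfaces and their moduli. \emph{Compositio Math.} 92 (1994), 157--203.

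\bibitem{Vanhaecke-2001} P. Vanhaecke. \emph{Integrable Systems in the Realm of Algebraic Geometry}. Lecture Notes in Math. 1638, 2nd ed., Springer, 2001.

\bibitem{WMSZ} Wang Shiwei, M.~D. Malykh, L.~A. Sevastianov, A.~V. Zorin. On the behavior of orbits of Vanhaecke system on integral surfaces. arXiv:2504.15065, 2025.

\bibitem{Mumford} D. Mumford. \emph{Tata Lectures on Theta II}. Birkh\"auser, 1984.

\bibitem{FFM} H. Flaschka, M.~G. Forest, D.~W. McLaughlin. Multiphase averaging and the inverse spectral solution of the Korteweg--de Vries equation. \emph{Comm. Pure Appl. Math.} 33 (1980), 739--784.

\end{thebibliography}

\end{document}
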